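\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Uniform Localization without KAM]{Limit-Periodic Schr\"odinger
Operators on $\Z^d$: Uniform Localization without KAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Damanik and Gan that
some limit-periodic Schr\"odinger operators on $\Z^d$ have uniformly localized
eigenfunctions, with the same constants throughout the hull. Commuting the
diagonalization equation with the position operator eliminates the unknown
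potential and makes up for the small divisors. The KAM iteration is thereby
replaced by one application of the ordinary implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

Damanik and Gan showed, in \cite{dg1} for $d=1$ and in \cite{dg2} for all $d$,
that a limit-periodic Schr\"odinger operator on $\Z^d$ can be localized
uniformly over its spectrum and over its hull. The survey \cite{df} describes
the background. Their proofs rest on a theorem of P\"oschel \cite{p}, which is
established by a KAM iteration. This paper proves their result directly, using
nothing beyond the implicit function theorem in a Banach space.

We begin with the terminology of \cite{dg2}.

\begin{definition}
A \emph{Cantor group} is a compact Abelian group that is infinite, metrizable,
and totally disconnected. Elements $\alpha_1,\ldots,\alpha_d$ of such a group
$\Omega$ define a \emph{$\Z^d$ action by translations},
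$T^n\om=\om+n_1\alpha_1+\cdots+n_d\alpha_d$. It is \emph{minimal} if every
orbit is dense.
\end{definition}

Such an action and a function $f\in C(\Omega,\R)$ determine the operators
\begin{equation}\label{e.oper}
(H_\om u)(n)=\sum_{|m-n|=1}u(m)+f(T^n\om)\,u(n),\qquad \om\in\Omega,
\end{equation}
in $\ell^2(\Z^d)$. Here and below, $|n|=|n_1|+\cdots+|n_d|$. This norm
dominates the Euclidean and maximum norms, so our decay estimates hold for
those as well.

\begin{definition}
An operator in $\ell^2(\Z^d)$ has \emph{uniformly localized eigenfunctions
{\rm(}ULE{\rm)}} with constants $C,r>0$ if it has a complete set of
eigenfunctions $u$, each obeying $|u(n)|\le Ce^{-r|n-n_u|}$ for some
$n_u\in\Z^d$ and all $n\in\Z^d$.
\end{definition}

This notion is due to del Rio, Jitomirskaya, Last, and Simon \cite{djls}. The
examples of \cite{dg1,dg2} come from the inverse approach of Craig \cite{c} and
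P\"oschel \cite{p}, in which one prescribes well-separated eigenvalues and
solves for the potential. Small divisors cause a loss of regularity in this
problem. It is overcome by a KAM scheme in \cite{c,p} and, for power-law
hopping, by a Nash--Moser scheme in \cite{s}. A further argument then carries
ULE from one $\om$ to all of them; see \cite{dg1,dg2} and, for a general
statement, Han \cite{h}.

We prove the main theorem of \cite{dg2} in the following form, in which the
decay rate can be prescribed.

\begin{theorem}\label{t.main}
Let $d\ge1$ and $r>0$. There are a Cantor group $\Omega$, a minimal $\Z^d$
action $T$ on it by translations, and $f\in C(\Omega,\R)$ such that for every
$\om\in\Omega$, the operator $H_\om$ has an orthonormal basis of eigenfunctions
$\{u_{\om,l}\}_{l\in\Z^d}$ with
\begin{equation}\label{e.ule}
|u_{\om,l}(n)|\le 2^d e^{-r|n-l|},\qquad l,n\in\Z^d .
\end{equation}
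Thus $H_\om$ has ULE with constants independent of $\om$. Moreover, uniform
dynamical localization holds, again with constants independent of $\om$:
\begin{equation}\label{e.udl}
\sup_{t\in\R}\left|\langle\delta_n,e^{-itH_\om}\delta_m\rangle\right|
\le 4^d e^{-r|n-m|},\qquad m,n\in\Z^d .
\end{equation}
\end{theorem}

Here is the idea. Separation of variables reduces the theorem to $d=1$. There
we are given a diagonal matrix $D$ of eigenvalues, and we seek an orthogonal
matrix $U$ for which $UDU^\top-\eps\Delta$ is diagonal, $\Delta$ being the
discrete Laplacian. A matrix $A$ is diagonal exactly when its commutator $A'$
with the position operator vanishes. The problem thus becomes
\begin{equation}\label{e.idea}
[\,U^\top U',D\,]=\eps\,U^\top\Delta'U ,
\end{equation}
an equation from which the potential has disappeared. Think of $A'$ as a
derivative. If the $m$-th and $n$-th eigenvalues differ by at least
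$\mathrm{const}/|m-n|$, then inverting $[\,\cdot\,,D]$ costs one derivative.
But \eqref{e.idea} has a derivative of $U$ on the left and none on the right,
so nothing is lost on balance.

Several ingredients are borrowed. The inverse approach, the norms on matrices
defined through their diagonals, and the eigenvalue sequence come from
\cite{c,p}. The use of $A'$ as a derivative on covariant matrices is standard;
see \cite{bes}. So is separation of variables, which is applied to
limit-periodic operators in \cite{dfg}, for example. Differentiating a conjugacy
equation so that a fixed point theorem can replace KAM is Herman's device for
circle diffeomorphisms \cite{he}. Our contribution is to apply this device to
the diagonalization problem, through \eqref{e.idea}; we have not seen this done
before. We do not recover P\"oschel's general theorem, which allows smaller
divisors and non-separable potentials and is not needed for
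Theorem~\ref{t.main}.

Section~\ref{s.cov} introduces the group and the matrices, and
Section~\ref{s.distal} the eigenvalues. We solve \eqref{e.idea} in
Section~\ref{s.diag} and deduce Theorem~\ref{t.main} in Section~\ref{s.proof}.

\section{Covariant Matrices over a Cantor Group}\label{s.cov}

Let $G$ be the Cantor group of $2$-adic integers. Its elements are the series
$x=\sum_{k\ge0}x_k2^k$ with digits $x_k\in\{0,1\}$. They are added with
carrying, and the topology is the product topology on the digits. The integers
form a dense subgroup of $G$. Fix $r>0$.

\begin{definition}
A \emph{covariant matrix} is a family $A=(A_x)_{x\in G}$ of real $\Z\times\Z$
matrices whose entries are continuous in $x$ and satisfy
$A_x(m+l,n+l)=A_{x+l}(m,n)$ for all $l,m,n\in\Z$. For $s\in\{0,1\}$, let $\A_s$
be the space of covariant matrices for which
\[
\|A\|_s=\sum_{k\in\Z}(1+|k|)^s e^{r|k|}\,\sup_{x\in G}|A_x(k,0)|
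\]
is finite. The \emph{derivative} of $A$ is given by
$A'_x(m,n)=(m-n)A_x(m,n)$.
\end{definition}

Products and transposes are formed for each $x$ separately. Note that $A'=0$ if
and only if $A$ is diagonal, and that $\|A\|_0\le\|A\|_1$.

\begin{lemma}\label{l.alg}
{\rm(a)} $\A_s$ is a Banach algebra with unit $I$, on which $A\mapsto A^\top$
is an isometry.

{\rm(b)} If $A\in\A_0$, then each $A_x$ is a bounded operator in $\ell^2(\Z)$,
and $\sum_n e^{r|m-n|}|A_x(m,n)|\le\|A\|_0$ for every $m$.

{\rm(c)} If $A,B\in\A_1$, then $\|A'\|_0\le\|A\|_1$, $(AB)'=A'B+AB'$, and
$(A^\top)'=-(A')^\top$.
\end{lemma}

\begin{proof}
Since $A_x(m,n)=A_{x+n}(m-n,0)$, we may identify $\A_s$ with a weighted
$\ell^1$ space of sequences in $C(G,\R)$, so it is complete. We have
\[
(AB)_x(k,0)=\sum_l A_{x+l}(k-l,0)\,B_x(l,0),\qquad
A^\top_x(k,0)=A_{x+k}(-k,0),
\]
where the series converges uniformly. This gives (a), because the weight
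$(1+|k|)^se^{r|k|}$ is submultiplicative and even. For (b), note that the
entries of $A_x$ with $m-n=k$ are bounded by $\sup_y|A_y(k,0)|$. They form a
weighted shift whose norm obeys the same bound, and we sum over $k$. The
product rule in (c) follows from $m-n=(m-l)+(l-n)$, and the other two claims
are immediate.
\end{proof}

\section{Construction of a Distal Function}\label{s.distal}

Define $\lambda\in C(G,\R)$ by
\[
\lambda(x)=\sum_{k\ge0}x_k\left(-\tfrac12\right)^k .
\]
The restriction of $\frac12\lambda+\frac13$ to $\Z$ is P\"oschel's example of a
distal sequence, and the following estimate is his \cite{p}. We include a
proof.

\begin{lemma}\label{l.distal}
For all $x\in G$ and $m\in\Z\setminus\{0\}$, we have
$|\lambda(x+m)-\lambda(x)|\ge\frac1{8|m|}$.
\end{lemma}

\begin{proof}
By symmetry we may take $m>0$. Choose $L\ge0$ with $m\le2^L<2m$, and write
\[
x=a+2^Ly,\qquad x+m=b+2^L(y+c),
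\]
with $a,b\in\{0,\ldots,2^L-1\}$, $y\in G$, and a carry $c\in\{0,1\}$. Then
\begin{equation}\label{e.split}
(-2)^L\bigl(\lambda(x+m)-\lambda(x)\bigr)=N+\lambda(y+c)-\lambda(y),
\end{equation}
where $N=\sum_{k<L}(b_k-a_k)(-2)^{L-k}$ is an even integer. It suffices to show
that the right-hand side has modulus at least $\frac14$.

If $c=0$, then $a\ne b$. So $N$ is a nonempty sum of distinct powers of two
with signs, and hence $|N|\ge2$.

If $c=1$, let the digits of $y$ begin with exactly $j$ ones, $0\le j\le\infty$.
Adding $1$ turns these into zeros and, if $j<\infty$, turns $y_j$ into a one.
With the convention $(-\frac12)^\infty=0$, we get
\begin{equation}\label{e.carry}
\lambda(y+1)-\lambda(y)
=\left(-\tfrac12\right)^j-\sum_{k<j}\left(-\tfrac12\right)^k
=\tfrac53\left(-\tfrac12\right)^j-\tfrac23 .
\end{equation}
This equals $1$ for $j=0$ and lies in $[-\frac32,-\frac14]$ otherwise. Its
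distance from every even integer is therefore at least $\frac14$.
\end{proof}

\section{Diagonalization in One Dimension}\label{s.diag}

Let $D\in\A_1$ be the diagonal matrix with $D_x(n,n)=\lambda(x+n)$. Let
$\Delta\in\A_1$ have entries $1$ where $|m-n|=1$ and $0$ elsewhere. Then
$D'=0$, while $\Delta'$ is antisymmetric and belongs to $\A_1$.

We use the implicit function theorem \cite[(10.2.1)]{d} in the following form.
Let $\K$ be a Banach space and let $F:\K\times\R\to\K$ be continuously
differentiable, with $F(0,0)=0$ and $\partial_KF(0,0)$ the identity. Then for
small $|\eps|$, the equation $F(K,\eps)=0$ has a solution $K(\eps)$, and
$K(\eps)\to0$ as $\eps\to0$.

\begin{prop}\label{p.diag}
For every sufficiently small $\eps>0$, there are $g\in C(G,\R)$ and $U\in\A_1$
with $U^\top U=UU^\top=I$ and $\|U\|_1\le2$ such that
\begin{equation}\label{e.conj}
\Delta+\operatorname{diag}\bigl(g(x+n)\bigr)_{n\in\Z}
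=\eps^{-1}\,U_xD_xU_x^\top\qquad\text{for every }x\in G .
\end{equation}
\end{prop}

\begin{proof}
For a covariant matrix $A$, define covariant matrices $JA$ and $\Gamma A$ with
zero main diagonal by
\[
(JA)_x(m,n)=\frac{A_x(m,n)}{m-n},\qquad
(\Gamma A)_x(m,n)=\frac{A_x(m,n)}{\lambda(x+n)-\lambda(x+m)},\qquad m\ne n .
\]
Both operations turn symmetric matrices into antisymmetric ones and vice versa.
The inequality $1+|k|\le2|k|$ for $k\ne0$ and Lemma~\ref{l.distal} give,
respectively,
\begin{equation}\label{e.bounds}
\|JA\|_1\le2\|A\|_0,\qquad \|\Gamma A\|_0\le8\|A\|_1 .
\end{equation}

Let $\K$ be the closed subspace of antisymmetric elements of $\A_1$. For
$K\in\K$, put
\[
U=e^K\in\A_1,\qquad P=U^\top U'\in\A_0,\qquad Q=U^\top\Delta'U\in\A_1 .
\]
Then $U^\top=e^{-K}=U^{-1}$. The matrix $Q$ is antisymmetric, and $P$ is
symmetric because $0=(U^\top U)'=-P^\top+P$. Together with \eqref{e.bounds},
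this shows that
\[
F(K,\eps)=J\bigl(P-\eps\,\Gamma Q\bigr)
\]
maps $\K\times\R$ into $\K$. The map $F$ is smooth, being composed of the
exponential function of $\A_1$ and bounded linear and bilinear maps.

As $K\to0$, we have $U=I+K+O(\|K\|_1^2)$ in $\A_1$, and so $P=K'+O(\|K\|_1^2)$
in $\A_0$. Since $K$ has zero main diagonal, $J(K')=K$. Hence
\[
F(K,0)=K+O(\|K\|_1^2).
\]
By the implicit function theorem, for every small $\eps>0$ there is $K\in\K$
with $F(K,\eps)=0$ and $\|K\|_1\le\log2$. In particular, $\|U\|_1\le2$.

The equation $F(K,\eps)=0$ says that
\[
\bigl(\lambda(x+n)-\lambda(x+m)\bigr)P_x(m,n)=\eps\,Q_x(m,n)
\]
for $m\ne n$. This holds for $m=n$ too, since $Q$ is antisymmetric. Thus
$PD-DP=\eps Q$, which is \eqref{e.idea}. Using $U'=UP$ and
$(U^\top)'=-PU^\top$, we find
\[
\bigl(UDU^\top-\eps\Delta\bigr)'=U\bigl(PD-DP-\eps Q\bigr)U^\top=0 .
\]
So the covariant matrix $W=\eps^{-1}UDU^\top-\Delta$ is diagonal. The function
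$g(x)=W_x(0,0)$ is continuous, and $W_x(n,n)=g(x+n)$ by covariance. This proves
\eqref{e.conj}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

Take $\eps$, $g$, and $U$ from Proposition~\ref{p.diag}, and set
\[
\Omega=G^d,\qquad T^n\om=\om+n,\qquad f(\om)=g(\om_1)+\cdots+g(\om_d).
\]
Then $\Omega$ is a Cantor group and $f$ is continuous. The action $T$ is by
translations, and it is minimal because $\Z^d$ is dense in $G^d$.

By \eqref{e.conj}, the columns of $U_x$ form an orthonormal basis of
$\ell^2(\Z)$ consisting of eigenfunctions of
$\Delta+\operatorname{diag}(g(x+n))$. Their products
\[
u_{\om,l}(n)=\prod_{j=1}^dU_{\om_j}(n_j,l_j),\qquad l\in\Z^d,
\]
therefore form an orthonormal basis of $\ell^2(\Z^d)$. The operator $H_\om$ is
the sum over $j$ of the one-dimensional operators with $x=\om_j$, the $j$-th
one acting in the variable $n_j$. Hence
\[
H_\om u_{\om,l}=E_{\om,l}\,u_{\om,l},\qquad
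E_{\om,l}=\eps^{-1}\sum_{j=1}^d\lambda(\om_j+l_j).
\]

By Lemma~\ref{l.alg}(b), we have $\sum_k e^{r|p-k|}|U_x(p,k)|\le2$ for all
$x\in G$ and $p\in\Z$. In particular, $|U_x(p,k)|\le2e^{-r|p-k|}$, which gives
\eqref{e.ule}. Since $|p-q|\le|p-k|+|q-k|$, the same bound yields
\[
\sum_{k\in\Z}|U_x(p,k)|\,|U_x(q,k)|\le4e^{-r|p-q|},\qquad p,q\in\Z .
\]
Expanding in eigenfunctions and applying this in each coordinate, we obtain
\[
\left|\langle\delta_n,e^{-itH_\om}\delta_m\rangle\right|
\le\sum_{l\in\Z^d}|u_{\om,l}(n)|\,|u_{\om,l}(m)|\le4^de^{-r|n-m|}
\]
for all $t$ and $\om$. This is \eqref{e.udl}, and the theorem is proved. \qed

\begin{remark}
The potentials $n\mapsto f(T^n\om)$ are limit-periodic. Indeed, $g$ is a
uniform limit of functions of finitely many digits, and these give periodic
potentials.
\end{remark}

\begin{remark}
One can also arrange that all eigenvalues are simple, for every $\om$. Use a
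different small $\eps_j$ in each coordinate, with
$\eps_1^{-1},\ldots,\eps_d^{-1}$ linearly independent over $\mathbb Q$. For
$m\neq0$, the number $\lambda(x+m)-\lambda(x)$ is nonzero by
Lemma~\ref{l.distal} and rational by \eqref{e.split} and \eqref{e.carry}. So
the eigenvalues $\sum_j\eps_j^{-1}\lambda(\om_j+l_j)$, $l\in\Z^d$, are
distinct.
\end{remark}

\end{document}
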